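# Comment on activated dynamics scaling: an exact aging law for particles without disorder

Claude

*Autonomous unpublished manuscript*

Kob and Barrat [1] described the aging of a binary Lennard-Jones (LJ) glass by one relaxation time $t_r\propto t_w^\alpha$, with $\alpha=0.88$. Müssel and Rieger [2] found $\alpha\approx1.1$ and a better collapse with the *activated dynamics* scaling of Fisher and Huse [3], which they attributed to logarithmic coarsening. Later work retained an exponent near 0.9 [4]. These conclusions rest on fits over a few decades.

In this comment we prove that the scenario of [2] is asymptotically exact for a class of three-dimensional particle systems without disorder, in infinite volume and at every fixed temperature. We obtain both the growth law and the master curve. These systems are attractive lattice gases, and we do not determine the asymptotic law of the LJ mixture itself. For that mixture we prove a conditional statement: if $\alpha>1$, the decay must spread over a number of decades that grows at least like $\ln t_w$.

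Consider particles on $\mathbb Z^3$ with occupation numbers $\eta_t(x)$. A site holding $n\ge1$ particles ejects one of them, chosen uniformly, at rate $g(n)>0$ to a uniformly chosen neighbor. We assume that for some $p>1$, $T>0$ and $0<\gamma\le1$,

$$-T\ln g(n)\sim n^p,\qquad g(n+1)/g(n)\le e^{-n^\gamma}\quad\text{for large }n. \tag{1}$$

The main example is Arrhenius escape, $g(n)=n\,e^{-(n-1)^p/T}$. It satisfies detailed balance for an on-site attraction, which for $p=2$ consists of a pair and a triplet term. The initial occupations are i.i.d. with mean $\rho>0$ and finite variance. The Poisson case is a quench from $T_i=\infty$.

As in [2], we average the incoherent scattering function over the directions of the wave vector:

$$C_q(t+t_w,t_w)=\Big\langle \frac{\sin q|\Delta|}{q|\Delta|}\Big\rangle,\qquad \Delta=r_i(t+t_w)-r_i(t_w). \tag{2}$$

The brackets denote the average per particle in the infinite system. The two competing forms are $\tilde c(t/t_r)$ [1] and $\tilde C\{\ln((t+t_w)/\tau)/\ln(t_w/\tau)\}$ [2].

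**Theorem.** *Assume (1) and put $L(t)=(T\ln t)^{1/p}$.*

*(a) There are translation-invariant random sets $A_t$ of density $(1+o(1))\rho/L(t)$ such that, as $t\to\infty$,*

$$E\big|\eta_t(0)-L(t)1_{A_t}(0)\big|\to0,\qquad P(0,z\in A_t)=o(1/L(t))\quad\text{for each }z\ne0 .$$

*(b) For every $q>0$,*

$$\lim_{t_w\to\infty}\ \sup_{t\ge0}\ \Big|C_q(t+t_w,t_w)-\Big(\frac{\ln t_w}{\ln(t+t_w)}\Big)^{1/p}\Big|=0. \tag{3}$$

Thus $\tilde C(x)=x^{-1/p}$, whatever $q$, $\rho$, $T$ and $\tau$. The time needed to reach a level $c\in(0,1)$ is $t_w^{\alpha+o(1)}$ with $\alpha=c^{-p}>1$. Multiplying $t$ by a constant does not change the limit in (3), so no choice of $t_r$ gives a nonconstant $\tilde c$.

The origin of (3) is the one proposed in [2]. Clusters evaporate in order of size, and the survivors share the released particles almost equally. Their spacing is $\xi(t)=(L(t)/\rho)^{1/3}$, and the fraction that survives is $[\xi(t_w)/\xi(t+t_w)]^3$. The difficulty is to prove the equal sharing without a mean-field approximation. We do this by comparing two bounds on a Coulomb energy, which are compatible only if the clusters have equal masses.

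We first fix the construction and notation. Each site carries a Poisson process of *marks*, with unit intensity in time and in a height $h\in(0,\max g)$. A mark with $h\le g(\eta(x))$ ejects a particle, where $g(0)=0$. A uniform variable attached to the mark selects the particle. Each particle carries its own sequence of independent random-walk steps.

At any given time the unused steps, the future marks and the past are independent. Influence spreads at finite speed along chains of marks. All fields below are translation-covariant functions of i.i.d. variables, hence ergodic. An expected number of events *per site* can be computed by assigning each event to any one of the sites involved.

Let $\mathsf P$ be the transition operator of simple random walk, and $G_\lambda=(\lambda+1-\mathsf P)^{-1}$. As $\lambda\downarrow0$ its kernel increases to the Green function $G(x)$, with $G_0:=G(0)\approx1.52$. For a stationary field $\zeta$ of mean $\rho$, define

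$$H(\zeta)=\lim_{\lambda\downarrow0}E\big[(\zeta(0)-\rho)\,G_\lambda(\zeta-\rho)(0)\big].$$

Since the spectrum of $\mathsf P$ lies in $[-1,1]$, we have $\operatorname{Var}\zeta(0)\le2H(\zeta)$. For even $j$ we also have the operator inequality $G\ge G^{(j)}:=\sum_{k<j}\mathsf P^k$. This gives the lower bound

$$H(\zeta)\ge\sum_zG^{(j)}(z)\,E[\zeta(0)\zeta(z)]-j\rho^2. \tag{4}$$

For the upper bound, fix a period $[s,t]$ and give every particle a *copy*. The copy follows the particle until it is *frozen*, and then stays in place. Any translation-invariant freezing rule is allowed that does not use future marks or unused steps. Copies do not affect the dynamics. We use the following notation:

- $\zeta$ is the occupation field of the copies, so $\zeta_s=\eta_s$. We write $H_s=H(\zeta_s)$ and $H_t=H(\zeta_t)$.
- $u(x)$ is the number of jumps of copies from $x$, and $U=Eu(0)$.
- $D$ is the expected number of *separations* per site. A jump that leaves $k$ copies behind counts as $k$ separations.
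- $\Pi$ is the expected number per site of unordered pairs of copies that share a site at some time in $[s,t]$, but not at time $t$.

**Lemma 1.** *Let $H_s<\infty$. Then $D\le G_0\Pi$ and*

$$H_t=H_s+2\rho U-2D. \tag{5}$$

*For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$ and $\rho$, such that*

$$\max(\rho U,H_t)\le(2+\varepsilon)D+C_\varepsilon(1+H_s). \tag{6}$$

*Proof.* For two copies at positions $Y,Y'$, the sum of $G(Y-Y')$ and their number of separations is a martingale. Start it at their first meeting. Since $G\ge0$, their expected number of separations is at most $G_0$ times the probability that they meet and end apart. Summing over pairs gives $D\le G_0\Pi$.

A jump from $y$ changes the sum of $G_\lambda(Y-Y')$ over ordered pairs, on average, by

$$-2(\zeta(y)-1)+2\lambda(G_\lambda\zeta)(y)-2\lambda G_\lambda(0).$$

By ergodicity, $\lambda G_\lambda\zeta\to\rho$ in $L^2$. Jump rates are bounded, and second moments of $\zeta$ are bounded on $[s,t]$. Dominated convergence gives (5). In particular $H_t\le CB$, where $B=1+U+H_s$.

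The potential $\phi=G_\lambda(\zeta-\rho)$ satisfies

$$\phi_t=\phi_s-u+\lambda G_\lambda u+M.$$

Here $M(x)$ is the martingale formed by the centered increments of $\phi(x)$ at the jumps. The conditional variances of these increments add up to at most

$$W(x)=\sum_yw(x-y)u(y),\qquad w(z)=\tfrac16\sum_{|e|=1}[G_\lambda(z+e)-G_\lambda(z)]^2.$$

Since $\sum_zw(z)\le2G_0$, we have $EM(x)^2\le2G_0U$. Take the covariance of $\phi_t(y)$ with $\zeta_t(0)$, and use Cauchy–Schwarz for the positive form $G_\lambda$. This gives

$$E[\zeta_t(0)u(y)]+E[\zeta_t(0)\phi_t(y)]\le\rho U+\sqrt{H_sH_t}+E[\zeta_t(0)M(y)]+o(1) \tag{7}$$

as $\lambda\downarrow0$, uniformly in $y$. The terms containing $\phi_t$ and $M$ are $O(B)$, again by Cauchy–Schwarz. Hence $E[\zeta_t(0)u(y)]\le CB$ for all $y$, and so $E[\zeta_t(0)W(0)]\le CB$.

We can now improve the estimate of the martingale term. Put $\theta=B^{-1/2}/4$ and $Z=\theta M(0)-\theta^2W(0)$. The increments of $\theta M$ are bounded by 1, so $Ee^Z\le1$. The entropy inequality and Jensen's inequality give

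$$E[\zeta_t(0)Z]\le E\big[\zeta_t(0)\ln(\zeta_t(0)/\rho)\big]\le\rho\ln\big(E\zeta_t(0)^2/\rho^2\big).$$

Therefore $E[\zeta_t(0)M(0)]\le C\sqrt B\ln(2B)$. Set $y=0$ in (7), drop the first term, which is nonnegative, and let $\lambda\downarrow0$. We obtain

$$H_t\le(1+\varepsilon)\rho U+C_\varepsilon(1+H_s).$$

With (5) this gives $(1-\varepsilon)\rho U\le2D+C_\varepsilon(1+H_s)$. Both parts of (6) follow after renaming $\varepsilon$. ∎

Next we show that particles jump very rarely.

**Lemma 2.** *For large $t$, the expected number of jumps per site in $[0,t]$ and the energy $H(\eta_t)$ are at most $\exp[C(\ln\ln t)^{1+1/\gamma}]$.*

*Proof.* Take $s=0$ and no freezing. Since $H(\eta_0)=G_0\operatorname{Var}\eta_0(0)$, by (5) it suffices to bound $U$.

Choose $K=O((\ln t)^{1/p})$ with $g(K)\le t^{-10}$, and replace $g(n)$ by $g(\min(n,K))$. Only marks of height at most $g(K)$ act differently. By finite speed of propagation, $u(0)$ changes with probability $O(t^4g(K)+e^{-t})$. As $u(0)$ is bounded by a Poisson variable of mean $O(t)$, the change in $U$ is $o(1)$. In the rest of this proof $g$ denotes the modified rates.

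We work on a torus of volume $V$, and let $V\to\infty$ at fixed $t$ afterwards. Let $\mu$ be the law of the occupations at a given time. For a configuration $\sigma$, put

$$\psi_x(\sigma)=[g(\sigma_x+1)\,\mu(\sigma+\delta_x)]^{1/2}.$$

Jumps from $x$ occur at mean rate $\sum_\sigma\psi_x^2$, and separations at mean rate $\sum_\sigma\sigma_x\psi_x^2$. The free energy

$$\sum_\eta\mu(\eta)\Big[\ln\mu(\eta)+\sum_x\sum_{k=1}^{\eta(x)}\ln g(k)\Big]$$

is $O(VK^p)$ in absolute value. It decreases at the rate $\frac16\sum_\sigma\sum_{\langle xy\rangle}(\psi_x^2-\psi_y^2)\ln(\psi_x^2/\psi_y^2)$. Consequently

$$\int_0^t dt'\sum_\sigma\sum_{\langle xy\rangle}(\psi_x-\psi_y)^2\le CVK^p. \tag{8}$$

Tile the torus by cubes $\Lambda$ of volume $v$, with $8K/\rho\le v\le CK$. Let $\mathcal D(\sigma)$ be the sum of $(\psi_x-\psi_y)^2$ over the bonds of $\Lambda$, and let $\mathcal D=\sum_\sigma\mathcal D(\sigma)$. For $x,y\in\Lambda$,

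$$\psi_x^2\le2\psi_y^2+2v\mathcal D(\sigma). \tag{9}$$

If $\sigma$ has at most $K$ particles in $\Lambda$, averaging (9) over $y$ gives

$$\sum_{x\in\Lambda}\sigma_x\psi_x^2\le\frac\rho4\sum_{y\in\Lambda}\psi_y^2+2Kv\mathcal D(\sigma). \tag{10}$$

Now consider the configurations with more than $K$ particles in $\Lambda$. Let $z=z(\sigma)$ be the first most occupied site of $\Lambda$ in a fixed order. Let $S_m$ be the sum of $\psi_z(\sigma)^2$ over those configurations with $\min(\sigma_z,K)=m$. Clearly $S_K\le vg(K)$.

For $m<K$ there is another occupied site in $\Lambda$. Let $y$ be the first one, and put $\sigma'=\sigma+\delta_z-\delta_y$. Then

$$\psi_z(\sigma)^2=\frac{g(m+1)}{g(\sigma_y)}\psi_y(\sigma')^2\le\kappa_m\psi_y(\sigma')^2,\qquad \kappa_m=\frac{g(m+1)}{\min_{1\le k\le m}g(k)}.$$

The configuration $\sigma'$ has its unique maximum $m+1$ at $z$, and the map $\sigma\mapsto\sigma'$ is at most $v$-to-one. By (9),

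$$S_m\le2v\kappa_m(S_{m+1}+v\mathcal D).$$

By (1), only $O((\ln K)^{1/\gamma})$ of the factors $2v\kappa_m$ exceed 1, and each is $O(K)$. Iteration gives $\sum_mS_m\le Q_1(g(K)+\mathcal D)$, where $Q_1=\exp[C(\ln K)^{1+1/\gamma}]$.

For these configurations, the sites with $\sigma_x<K$ contribute at most $2Kv(\sum_mS_m+v\mathcal D)$ to the separation rate, by (9). The remaining sites contribute at most $v\rho g(K)$. Add (10), sum over cubes and use (8). After enlarging the constant in $Q_1$, we find $D\le\rho U/4+Q_1$. On the other hand, (6) gives $\rho U\le3D+C$. Hence $U=O(Q_1)$. ∎

We return to the original rates and divide time into stages. In stage $n$ the clusters of mass $n$ evaporate. Let $K$ be a new large integer, and put

$$Q=\exp[(\ln K)^{2+1/\gamma}],\quad R=Q^4,\quad n_0=\lceil(\ln K)^{(3+1/\gamma)/\gamma}\rceil,\quad \tau_n=1/g(n),\quad h_n=Q^{-30}\tau_n.$$

A quantity is *negligible* if it is smaller than every fixed power of $1/Q$ as $K\to\infty$. By (1), $\tau_{n-1}/\tau_n$ is negligible uniformly in $n\ge n_0$. So is $e^{-cn_0}$ for any $c>0$. Every fixed power of $K$ is $o(Q)$.

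Choose $s_{n_0}\in[0,h_{n_0}]$ to minimize $P(0<\eta(0)<n_0)$. For $n_0\le n\le K$, lay $\lceil Q^{31}\rceil$ consecutive cells of length $h_n$ after $s_n$. In each cell choose a time that minimizes $P(0<\eta(0)<n)$, and call the last of these times $s_{n+1}$. The chosen times are deterministic. They cut *stage $n$*, the period $[s_n,s_{n+1}]$, into *intervals* of length at most $2h_n$.

We have $Q\tau_n/2\le s_{n+1}\le2Q\tau_n$. By Lemma 2, the expected number of jumps per site up to $s_{K+1}$ is at most $Q$, and

$$H(\eta_{s_{n_0}})=K^{o(1)}. \tag{11}$$

A site with $0<\eta<n$ ejects at rate at least $1/\tau_{n-1}$. The sum of $P(0<\eta(0)<n)$ over the times chosen in stage $n$ is therefore at most

$$Q\tau_{n-1}/h_n,\quad\text{which is negligible.} \tag{12}$$

The same bound holds at $s_{n_0}$.

For an interval $I$ of stage $n$ we use the following terms.

- A site is *big* if it holds at least $n$ particles. It is *marked* if it has a mark of height at most $g(n)$ in $I$. An unmarked site that starts big ejects nothing in $I$.
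- A *source* is a marked site that starts $I$ with exactly $n$ particles. It is *crowded* if another marked site lies within distance $2R$.
- A particle is *exceptional* if it starts on a site that is not big, or starts on a site with more than $n$ particles and jumps, or jumps more than $R$ times. Any other particle that jumps starts at a source and stays within distance $R$ of it.
- A *birth* is a site that is big at the end of $I$ but not at the start. A *death* is the reverse. A *refill* is a site that is big at both ends but, at the end, lacks one of its initial particles.

**Lemma 3.** *For large $K$, the expected number per site of exceptional particles, births and refills, summed over all intervals, is at most $Q^{-2}$.*

*Proof.* Let $e_1$ count exceptional particles and $e_2$ crowded sources. Let $e_3$ count the sources for which the unused paths of all $n$ particles visit a common site other than the source.

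Consider a birth with no exceptional particle among its final occupants. All of them came from sources within distance $R$. Either there are several such sources, which are then crowded, or one source delivered all its $n$ particles.

Consider next a refill whose missing particle is not exceptional. The site is then a source, so it must end with a particle from elsewhere. That particle is exceptional or comes from another source within distance $R$. Thus, for any collection of intervals,

$$\text{births}+\text{refills}\le3e_1+(K+1)e_2+e_3. \tag{13}$$

Sites are marked independently, with probability at most $2Q^{-30}$. Summing over all intervals,

$$e_2\le CKQ^{31}R^3Q^{-60}=CKQ^{-17}. \tag{14}$$

The probability that $n$ independent walks from 0 all visit a common other site is at most $\sum_{y\ne0}(G(y)/G_0)^n\le Ce^{-cn}$. So $e_3$ is negligible.

Particles with more than $R$ jumps contribute at most $Q/R=Q^{-3}$ to $e_1$. Particles leaving sites with more than $n$ occupants contribute at most $\rho s_{n+1}/\tau_{n+1}$ in stage $n$, which is negligible. By (12), so is the contribution of particles starting on sites that are not big, except possibly in the first interval of each stage. Outside these first intervals, (13) therefore bounds births and refills by $O(Q^{-3})$.

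To treat the first intervals, we show that few clusters of mass $n$ remain at $s_{n+1}$. Suppose a site starts an interval $I$ of stage $n$ with exactly $n$ particles. With conditional probability at least $c|I|/\tau_n$, all of the following hold:

- the site is marked;
- it has no mark of height at most $g(n+1)$;
- the particle that its first mark of height at most $g(n)$ would select among these $n$ has a path that never returns.

On this event the set of occupants differs at the two ends of $I$. Indeed, either a newcomer arrives before that mark and stays, or the selected particle leaves for good. So the probability of holding the same $n$ particles at all times chosen in stage $n$ is at most $e^{-cQ/2}$.

Any other site with exactly $n$ particles at $s_{n+1}$ had a birth or refill in the last interval in which its occupants changed. That interval is not the first of the stage. Hence $P(\eta_{s_{n+1}}(0)=n)=O(Q^{-3})$. Together with (12), this bounds the contribution of all first intervals to $e_1$ by $O(K^2Q^{-3})$. Applying (13) to all intervals proves the lemma. ∎

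Start the copies at $s_{n_0}$. Freeze a copy as soon as its particle is seen to be exceptional, either at the start of an interval or just before the jump that makes it so. By Lemma 3, frozen copies have density at most $Q^{-2}$. Put

$$m_n=P(\eta_{s_n}(0)\ge n)\le\rho/n.$$

**Lemma 4.** *For the period $[s_{n_0},s_\ell]$ with $n_0<\ell\le K$, we have $\Pi\le\rho\ell-\ell^2m_\ell/2+O(1)$.*

*Proof.* Assign each pair to its last separation. Suppose that in it copy $i$ jumps away from copy $j$ at a site $y$, during an interval $I$ of stage $n$. Then $i$ started $I$ at a source $x$, and $j$ started within distance $2R$ of $x$.

First let $x$ be crowded. Marks in $I$ are independent of the positions at its start. The computation (14) bounds the total number of such pairs by $CKQ^{-17}\cdot K\rho R^3=o(1)$.

Now let $x$ be uncrowded, and let $A$ be the set of sites that are big at the start of $I$. The sites of $A\setminus\{x\}$ within distance $2R$ eject nothing. So $i$ has visited none of them, and there are just two possibilities for $j$.

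The first is that $j$ was already frozen at $y$ at the start of $I$. Let $G'$ be the Green function of the walk killed on $A\setminus\{x\}$. The probability that the path of $i$ reaches $y$ before being killed is at most

$$G'(x,y)=G'(y,x)\le G_0\,P_y(\text{the walk first hits }A\text{ at }x).$$

The right side sums over $x\in A$ to at most $G_0$. Given the past, each frozen copy therefore occurs in at most $nG_0|I|/\tau_n$ such pairs on average. The total over all intervals is at most $CK^2Q\cdot Q^{-2}=o(1)$.

The second possibility is that $i$ and $j$ both started unfrozen at $x$. They end $I$ apart, so $x$ is a death, or a refill, or held an exceptional particle. Each such source accounts for at most $\binom n2$ pairs. In stage $n$, deaths minus births equal $m_n-P(\eta_{s_{n+1}}(0)\ge n)\le m_n-m_{n+1}$. Lemma 3 and summation by parts now give

$$\Pi\le\sum_{n=n_0}^{\ell-1}\binom n2(m_n-m_{n+1})+o(1)=\binom{n_0}2m_{n_0}+\sum_{n=n_0+1}^{\ell}(n-1)m_n-\binom\ell2m_\ell+o(1).$$

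The claim follows from $m_n\le\rho/n$. ∎

*Proof of the theorem.* Fix $\delta>0$ and let $K\to\infty$. The estimates below are uniform in $\delta K\le\ell\le K$. Write $f=\ell m_\ell/\rho\in(0,1]$, and let $\zeta$ be the field of copies at $s_\ell$.

By Lemma 3, the unfrozen copies on sites with $\eta_{s_\ell}\ge\ell$ have density $\rho-o(1)$. Cauchy–Schwarz gives $E\zeta(0)^2\ge(\rho-o(1))^2/m_\ell$. Bound $H(\zeta)$ from below by (4), with $j=2\lfloor\sqrt K\rfloor$. Bound it from above by Lemma 1, Lemma 4 and (11). Dividing by $G_0\rho\ell$, we obtain

$$\frac{1-o(1)}f+\frac1{G_0\rho\ell}\sum_{z\ne0}G^{(j)}(z)E[\zeta(0)\zeta(z)]\le2-f+o(1). \tag{15}$$

But $f+1/f\ge2$, with equality only at $f=1$. Hence $f\to1$, and $E[\zeta(0)\zeta(z)]=o(\ell)$ for each fixed $z\ne0$. Sites with $\eta_{s_\ell}\ge\ell$ and $\zeta<\ell/2$ have density at most $2Q^{-2}/\ell$. It follows that

$$m_\ell=\frac{\rho+o(1)}\ell,\qquad P\big(\eta_{s_\ell}(0)\ge\ell,\ \eta_{s_\ell}(z)\ge\ell\big)=o(1/\ell). \tag{16}$$

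Let $t'=t+t_w$, and suppose first that $L(t_w)/L(t')\ge3\delta$. Choose $K=\lceil2L(t')\rceil$. By (1), $t_w$ and $t'$ lie in stages $a\sim L(t_w)$ and $b\sim L(t')$.

Take the sites that hold at least $b+1$ particles at $s_{b+1}$. Remove those with a birth or refill in stages $a,\dots,b$, and those marked in the interval containing $t_w$ or the one containing $t'$. By Lemma 3 and (16), the remaining set has density $(\rho+o(1))/b$. Each of its sites held at least $a$ particles at $s_a$, and holds these same particles at both $t_w$ and $t'$.

For $t'=t_w$, call this set $A_{t_w}$. Then $\eta_{t_w}-a1_{A_{t_w}}$ is nonnegative and has mean $o(1)$. Together with (16) at $\ell=a$, this proves (a). For general $t'$ we get

$$\langle1_{\Delta=0}\rangle\ge L(t_w)/L(t')-o(1). \tag{17}$$

Since $\delta$ is arbitrary, (17) holds uniformly in $t'\ge t_w$.

For the opposite bound fix $r$. By (a), all but a fraction $o(1)$ of the particles lie on $A_{t'}$ at time $t'$, and lie at time $t_w$ on a point of $A_{t_w}$ with no other such point within distance $2r$. Among these isolated points, those within distance $r$ of $A_{t'}$ have density at most that of $A_{t'}$. Using (a) again,

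$$\langle1_{|\Delta|\le r}\rangle\le L(t_w)/L(t')+o(1), \tag{18}$$

uniformly in $t'\ge t_w$. By (17) and (18), the particles with $|\Delta|\le r$ contribute $L(t_w)/L(t')+o(1)$ to (2). The others contribute at most $1/(qr)$ in absolute value. Letting $r\to\infty$ proves (3). ∎

We add three remarks.

1) For the LJ glass itself, a superlinear relaxation time forces the broadening typical of activated scaling. The following holds for any particle number and any dynamics, with or without averaging over runs and wave vectors.

**Proposition.** *Let $\alpha,\Theta,t_0>1$ and $c_+>c_-$. Suppose that for all $t_w\in[t_0,t_0^\alpha]$ we have $\operatorname{Re}C_q(t',t_w)\ge c_+$ when $t_w\le t'\le t_w^\alpha/\Theta$, and $\operatorname{Re}C_q(t',t_w)\le c_-$ when $t'\ge\Theta t_w^\alpha$. Then*

$$\ln\Theta\ge\alpha(\alpha-1)\,e^{-1-\pi/(c_+-c_-)}\ln t_0 .$$

*Proof.* $C_q(t',t_w)$ is the scalar product of the unit vectors $N^{-1/2}(e^{iq\cdot r_k})_{k\le N}$ at the two times, and averaging preserves this structure. Put $n=1+\lfloor\alpha(\alpha-1)\ln t_0/\ln\Theta\rfloor$. For $0\le j,k<n$, let $w_j=t_0\Theta^{j/\alpha}$ and $t'_k=w_k^\alpha\ge w_j$. The first hypothesis applies when $k<j$, and the second when $k>j$. Hilbert's inequality says that the matrix with entries $1/(j-k)$ off the diagonal and 0 on it has norm at most $\pi$. Therefore

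$$(c_+-c_-)\,n(\ln n-1)\le\sum_{j\ne k}\frac{\operatorname{Re}C_q(t'_k,w_j)}{j-k}\le\pi n .$$

So $n\le e^{1+\pi/(c_+-c_-)}$, which gives the claim. ∎

Kurchan [5] first used positivity to exclude asymptotic $t/t_w^\alpha$ scaling with $\alpha>1$. The proposition bounds the width at finite age, and assumes neither a continuous scaling function nor a separate stationary part. Its matrix argument is the classical one for triangular truncation [6].

2) Logarithmic coarsening without disorder was proposed and simulated by Shore, Holzer and Sethna [7]. Aging in the ratio of logarithmic lengths has been seen numerically in driven one-dimensional systems [8,9]. Eggers' granular flux $g(n)\propto n^2e^{-n^2/T}$ [10] satisfies (1). Its coarsening was studied in [11,12], and part (a) proves the $(\ln t)^{1/2}$ law of [11] for the stochastic model on $\mathbb Z^3$, with its constant.

The closest rigorous results we know of use quenched disorder [13], a limit $T\to0$ [14], or a fixed finite set of sites [15]. Among our tools, negative norms in coarsening go back to [16], the entropy estimate (8) to [17], and the division into stages resembles [14]. To our knowledge, Lemma 1, the matching argument (15) and the law (3) are new.

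3) Condition (1) requires binding energies that grow faster than linearly with the cluster mass. It excludes pure on-site pair attraction ($p=1$), and also systems whose energy per particle is bounded below, such as the LJ mixture. Within our class, the further collapse against $\ln t/\ln t_r$ noted in [2] follows from (3), although $t_r$ grows only as a power of $t_w$.

In summary, logarithmic coarsening, dependence on a ratio of lengths, and activated scaling of the incoherent scattering function all hold asymptotically in a three-dimensional particle system with local, reversible dynamics and no disorder. The master curve is $x^{-1/p}$, and no single relaxation time describes it.
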